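\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}{Observation}
\newcommand{\eps}{\varepsilon}

\title{Recognizing Approaching Arrangements\\ and Approximating Stretchability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arrangement of pseudo-lines is \emph{approaching} if its members are graphs of functions whose pairwise differences are monotone and surjective. Felsner, Pilz and Schnider introduced this relaxation of line arrangements. They asked how hard it is to decide whether a given arrangement has an approaching realization, and how projective transformations affect the answer. We settle both questions. The decision problem is NP-complete, and it is hard in a much stronger sense:
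\begin{itemize}
\item For every $\eta>0$ it is NP-hard to distinguish simple arrangements of $n$ pseudo-lines that are stretchable from those in which no $\eta n$ pseudo-lines have an approaching realization, even up to projective equivalence.
\item Hence every class between the line arrangements and the approaching arrangements is NP-hard to recognize, and it is NP-hard to approximate the size of a largest stretchable subarrangement within any constant factor.
\end{itemize}
The same construction shows that the existence of an approaching realization depends on the choice of the vertical direction. It also shows that every finite simplicial complex is, up to homotopy, a retract of the space of approaching realizations of some arrangement.
\end{abstract}

\section{Introduction}

A pseudo-line arrangement keeps the combinatorics of a line arrangement and forgets its geometry. Getting the geometry back is difficult. It is NP-hard~\cite{shor}, and even $\exists\mathbb{R}$-complete~\cite{mnev}, to decide whether an arrangement is \emph{stretchable}, i.e., isomorphic to an arrangement of lines. Many proofs about lines, however, use only a small part of their geometry. One may therefore hope for a class of arrangements that retains this part and is easy to recognize.

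Here is an example of such a proof. In a simple arrangement of red and blue lines, shift the red lines vertically until the combinatorics changes. The cell that collapses is a triangle with sides of both colors. The argument only needs that vertical shifts do not create a second crossing of two lines. Felsner, Pilz and Schnider~\cite{fps} turned this property into a definition.

An \emph{arrangement of pseudo-lines} is a finite set of continuous functions $\mathbb{R}\to\mathbb{R}$, identified with their graphs, any two of which agree at exactly one point and change their order there. It is \emph{simple} if no point lies on three pseudo-lines. It is \emph{approaching} if the difference of any two of the functions is monotone and surjective. An \emph{approaching realization} of an arrangement is an approaching arrangement isomorphic to it.

Approaching arrangements are a promising candidate for a tractable class. The defining conditions are linear in the function values, so realizability is a linear program once the left-to-right order of all crossings is prescribed~\cite[Theorem~1]{fps}. The class is also large, with $2^{\Theta(n^2)}$ isomorphism types against $2^{\Theta(n\log n)}$ for lines. The complexity of realizability without a prescribed order is named in~\cite{fps} as one of the main algorithmic open problems. The influence of projective transformations is left open there as well.

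We show that the problem is NP-complete, and that no class between the line arrangements and the approaching arrangements escapes NP-hardness. Section~\ref{sec_cycles} describes the obstruction on which everything is based. In Section~\ref{sec_formula} we turn a Boolean formula into an arrangement that is stretchable if the formula is satisfiable and has no approaching realization otherwise. In Section~\ref{sec_hardness} we widen this gap and obtain our main result, Theorem~\ref{thm_gap}: unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm tells a stretchable arrangement from one in which every subarrangement of size at least $\eta n$ fails to have an approaching realization. Section~\ref{sec_structure} contains the structural consequences. In particular, a linear map of the plane can take an approaching arrangement to one that has no approaching realization.

\paragraph{Related work.}
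Shor's NP-hardness proof for stretchability~\cite{shor} starts, like ours, from monotone satisfiability. Its gadgets rest on the theorems of Pappus and Desargues, and Mn\"ev's universality theorem~\cite{mnev} rests on projective arithmetic. These tools are not available here; for instance, the non-Pappus arrangement has an approaching realization~\cite{fps}. We are not aware of an earlier inapproximability result for stretchable subarrangements.

The first arrangement without an approaching realization was given in~\cite{fps}. It is built from an example of Asinowski~\cite{asinowski} by adding almost vertical pseudo-lines that force the order of certain crossings, a device that we use throughout. Contradictions from cyclic chains of inequalities are a classical source of non-stretchable arrangements, see Bokowski and Sturmfels~\cite{bs}. Our gap comes from the PCP theorem~\cite{almss}, in a form due to Feige~\cite{feige}, and we amplify it by the usual method of lexicographic products. For recent work on bichromatic triangles, see~\cite{rkl}.

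\section{Cycles of strips}\label{sec_cycles}

We write $f\prec g$ if $f$ is above $g$ at left infinity. For lines this means that $f$ has the smaller slope. In an approaching arrangement, $g-f$ is non-decreasing whenever $f\prec g$.

As in~\cite{fps}, arrangements are marked by their \emph{north-face}, the face above all pseudo-lines. Two simple arrangements are \emph{isomorphic} if the bijection that respects $\prec$ preserves the left-to-right order of the crossings on each pseudo-line. These orders are also how an arrangement is given to an algorithm.

Two crossings without a common pseudo-line may change their left-to-right order under an isomorphism. This freedom will encode truth values. We say that a crossing $p$ \emph{precedes} another crossing $q$ if one can walk from $p$ to $q$ along pseudo-lines, always moving to the right.

\begin{obs}\label{obs_precede}
If $p$ precedes $q$ in a simple arrangement, then $p$ lies strictly to the left of $q$ in every isomorphic arrangement.
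\end{obs}

A \emph{strip} is a pair $S=(S^-,S^+)$ of pseudo-lines, and its \emph{width} is the function $S^+-S^-$. Let $S_1,\dots,S_m$ be strips made of $2m$ distinct pseudo-lines, with $m\ge3$ and indices taken modulo~$m$. The \emph{corner} $(S_j,S_{j+1})$ has a \emph{lower crossing} $S_j^-\cap S_{j+1}^-$ and an \emph{upper crossing} $S_j^+\cap S_{j+1}^+$. Let $b_j$ and $t_j$ be their respective $x$-coordinates. We call the sequence a \emph{cycle of strips} if, for every $j$,
\[
b_{j-1}<b_j \text{ and } S_j^+\prec S_j^-,\qquad\text{or}\qquad b_j<b_{j-1}\text{ and } S_j^-\prec S_j^+ .
\]
This property is invariant under isomorphism, since both lower crossings lie on $S_j^-$. The corner $(S_j,S_{j+1})$ is \emph{narrowing} if
\[
S_j^+\prec S_{j+1}^+ \text{ and } b_j<t_j,\qquad\text{or}\qquad S_{j+1}^+\prec S_j^+\text{ and } t_j<b_j .
\]
This property depends on the drawing.

\begin{lemma}\label{lem_cycle}
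In an approaching arrangement, every cycle of strips has a corner that is not narrowing.
\end{lemma}
\begin{proof}
Let $w_j$ be the width of $S_j$. It is monotone, and the definition of a cycle gives $w_j(b_{j-1})\ge w_j(b_j)$. At a narrowing corner we have $S_j^+(b_j)>S_{j+1}^+(b_j)$ and $S_j^-(b_j)=S_{j+1}^-(b_j)$. Hence
\[
w_j(b_j)>w_{j+1}(b_j)\ge w_{j+1}(b_{j+1}),
\]
and this cannot hold all the way around the cycle.
\end{proof}

\section{The arrangement of a formula}\label{sec_formula}

A \emph{monotone formula} $\Phi$ has variables $1,\dots,N$ and $M\ge1$ clauses. A clause $C$ is a set of at least two variables together with a sign $s_C\in\{+1,-1\}$. A vector $T\in[-1,1]^N$ \emph{satisfies} $C$ if $s_CT_v=1$ for some $v\in C$. The formula is \emph{satisfiable} if some $T$ satisfies all clauses. This is ordinary satisfiability, for clauses whose literals are all positive or all negative.

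We construct an arrangement $P(T)$ for every $T\in[-1,1]^N$. A variable is represented by two crossings, one almost above the other, and $T_v$ determines which of them is further to the right. A clause is represented by a cycle of strips that runs from a common hub to each of its variables and back. The corners at the hub are forced to be narrowing, and so is the corner at each false literal. The corner at a true literal can increase the width. By giving that corner a larger angle than the corners at the false literals, we can close the cycle with straight lines. The main work is to show that these adjustments do not change the isomorphism class.

\paragraph{Guides.}
Put
\[
D=N+M,\qquad \mu=\frac1{3D^3},\qquad K=\frac{100D}{\mu}.
\]
Give the clauses distinct abscissas $x_C\in\{-1,\dots,-M\}$. The points $(x_C,0)$ and $(x_C,1)$ are the \emph{hubs} of $C$. For $v\in C$ let $g_{C,v}$ be the line through $(x_C,0)$ and $(v,K^v+o_{C,v})$, where $0<o_{C,v}<1/1000$. The lines $g_{C,v}$ and $g_{C,v}+1$ are called \emph{guides}. They are auxiliary and will not belong to the arrangement.

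The slope of $g_{C,v}$ lies between $K^v/D$ and $K^v$. In particular, a guide contains no hub of another clause. Moreover:
\begin{itemize}
\item[(G1)] At $x=v$, the height of every guide for a variable other than $v$ differs from $K^v$ by more than $10$.
\end{itemize}
We choose the offsets $o_{C,v}$, and further numbers $c_v\in[1,2]$, such that the following holds.
\begin{itemize}
\item[(G2)] The lines $g_{C,v}$ have distinct slopes. Among the guides and the vertical lines $x=v$ and $x=x_C$, three lines meet only at hubs.
\item[(G3)] In the $(x,z)$-plane, the $4N$ lines $x=v\pm c_vz$ and $x=v\pm2c_vz$ have distinct directions. Among these lines and the lines $x=x_C$, three meet only at the points $(v,0)$.
\end{itemize}
The numbers can be chosen one at a time. Each choice rotates some lines about fixed points and has to avoid polynomially many values. So we find suitable rationals of polynomial length in polynomial time.

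The remaining parameter is a small $\eps>0$. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the data chosen so far, but not on $\eps$ or $T$. They all arise from rationals of polynomial length by a bounded number of arithmetic operations, so they lie between $2^{-\mathrm{poly}(D)}$ and $2^{\mathrm{poly}(D)}$. Thus $\eps=2^{-q(D)}$ is small enough for a suitable fixed polynomial~$q$.

\paragraph{Variables.}
Each variable $v$ contributes two pairs of lines, its \emph{lower cross} and its \emph{upper cross}:
\[
x=v\pm100c_v\eps\,(y-K^v),\qquad\qquad x=v+10\eps T_v\pm200c_v\eps\,(y-K^v-1).
\]
Their \emph{centers} are the crossings $(v,K^v)$ and $(v+10\eps T_v,K^v+1)$. The other four crossings of these lines have heights
\begin{equation}\label{eq_heights}
K^v+\frac23\pm\frac{T_v}{30c_v}\qquad\text{and}\qquad K^v+2\pm\frac{T_v}{10c_v}.
\end{equation}

\paragraph{Clauses.}
Fix a clause $C$ with sign $s$ and variables $v_1<\dots<v_r$. Write $g_i=g_{C,v_i}$ and let $\sigma_i$ be its slope, so that
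\begin{equation}\label{eq_slopes}
\sigma_{i+1}\ge 100\,\sigma_i/\mu>0 .
\end{equation}
We use the coordinate $\xi=x-x_C$ and put $d_i=v_i-x_C$ and $u_i=sT_{v_i}$. Define
\[
\omega_i=1+2r\max(0,2u_i-1),\qquad
\lambda_i=\frac{d_i\omega_i}{\sum_jd_j\omega_j},\qquad
h_i=\lambda_1+\dots+\lambda_i .
\]
Since $\sum_jd_j\omega_j\le Dr(2r+1)\le1/\mu$, we have $0=h_0<h_1<\dots<h_r=1$ with steps $\lambda_i\ge\mu$. Let
\[
\Gamma=\sum_i\frac{\lambda_i(10u_i-2)}{d_i}=\frac{\sum_i\omega_i(10u_i-2)}{\sum_jd_j\omega_j}.
\]
Every term in the last numerator is at least $-12$, and a term with $u_i=1$ equals $8(2r+1)$. Hence
\begin{equation}\label{eq_gamma}
\Gamma\ge\mu\quad\text{if $T$ satisfies $C$.}
\end{equation}
Put $\beta_i=d_i+s\eps$ and
\[
a_1=1,\qquad a_i'=a_i+\eps^3\,\frac{\lambda_i(10u_i-2)}{\beta_i},\qquad a_{i+1}=a_i'-\eps^4 .
\]
For each $i$ we define an outgoing strip $F_i$ and a returning strip $R_i$ by
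\begin{align*}
F_i^-&=g_i+s\eps^2h_{i-1}\,(1-\xi/\beta_i), & F_i^+&=F_i^-+a_i-\eps^5\xi,\\
R_i^-&=g_i+s\eps^2h_{i}\,(1-\xi/\beta_i), & R_i^+&=R_i^-+a_i'+\eps^5\xi .
\end{align*}
These four lines form a \emph{needle}. The two crossings of the corner $(F_i,R_i)$ are its \emph{tips}. From $R_i^--F_i^-=s\eps^2\lambda_i(1-\xi/\beta_i)$ we get that the lower and the upper tip lie at
\begin{equation}\label{eq_tips}
x=v_i+s\eps\qquad\text{and}\qquad x=v_i+10\eps T_{v_i}-s\eps+O(\eps^3),
\end{equation}
respectively. The corners $(R_i,F_{i+1})$ with $i<r$ are the \emph{inner joints} of $C$, and $(R_r,F_1)$ is its \emph{closing joint}. The lower crossing of an inner joint lies at $\xi=0$. That of the closing joint lies at
\[
\xi=b=-\frac{s\eps^2}{\sigma_r-\sigma_1}+O(\eps^4),
\]
and $b$ does not depend on $T$, because $h_0=0$ and $h_r=1$.

If $\Gamma<\mu$, we bend the last strip. Let $\kappa=\max(0,\mu-\Gamma)$. Let $\varphi$ be the continuous function that equals $1$ on $[-\frac14,\frac14]$, equals $0$ outside $[-\frac12,\frac12]$, and is linear in between. We replace $R_r^-$ and $R_r^+$ by their images under the homeomorphism
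\begin{equation}\label{eq_bend}
(x,y)\mapsto(x,y)+\eps^3\kappa\,\varphi(x+y-x_C-1)\cdot(-1,1),
\end{equation}
and keep their names. This changes heights and slopes by $O(\eps^3)$, and only in a bounded region. It has no effect near the tips or near the lower hub. Near the upper hub it is a translation, which raises $R_r^+$ by at least $\eps^3\kappa$.

Finally, $C$ contributes two almost vertical lines, its \emph{walls}
\[
\xi=\eps^5(1+e_Cy)\qquad\text{and}\qquad \xi=b-\eps^5(1+e_C'y).
\]
The first one rises and the second one falls. All estimates below hold uniformly for $e_C,e_C'\in[1,2]$. After fixing $\eps$, we choose these numbers one at a time such that no two walls are parallel and no three are concurrent. The walls do not depend on $T$.

\paragraph{The arrangement.}
Let $P(T)$ consist of all crosses, needles and walls. It has $4$ members for each variable and $4r+2$ members for each clause of size $r$. We call the members of needles \emph{flat} and the others \emph{steep}. In a bounded region, each flat member \emph{follows} one guide, i.e., stays within distance $O(\eps^2)$ of it.

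Any two members of $P(T)$ cross exactly once. Indeed, the steep members are lines with distinct slopes of absolute value $\Omega(1/\eps)$. The slopes of flat members of different strips differ everywhere by $\Omega(\eps^2)$, with a fixed sign. The two members of a strip are non-parallel lines, or the images of such lines under~\eqref{eq_bend}. The same comparison shows that the order $\prec$ does not depend on $T$. Different needles are ordered like the slopes of their guides. Within a needle, $R_i^\pm\prec F_i^\pm$ if $s=+1$ and $F_i^\pm\prec R_i^\pm$ if $s=-1$. We also have $F_i^+\prec F_i^-$ and $R_i^-\prec R_i^+$, so $F_1,R_1,\dots,F_r,R_r$ is a cycle of strips.

\begin{lemma}\label{lem_precede}
The following holds in $P(T)$ for every $T$ and every clause.
\begin{enumerate}
\item[(a)] No tip lies on a cross. If $s=+1$, then the upper tip of the $i$th needle precedes the upper center of $v_i$, and the lower center precedes the lower tip. If $s=-1$, both relations are reversed.
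\item[(b)] No crossing of a joint lies on a wall. At an inner joint the lower crossing precedes the upper one. At the closing joint the upper crossing precedes the lower one.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider a tip and the corresponding center. Near this center, the two pseudo-lines through the tip run at height $o_{C,v_i}+O(\eps)$ above it. So they meet the falling line of the cross to the left of the center and the rising line to the right of it, in both cases at horizontal distance less than $\eps/2$. At this height, the lines of the other cross of $v_i$ are more than $80\eps$ away. By~\eqref{eq_tips}, the tip has horizontal distance $\eps+O(\eps^3)$ from the center, so it lies on no cross. If the tip is on the left, we walk from it along the needle to the falling line and then down to the center. If it is on the right, we walk from the center up the rising line and then along the needle to the tip. The signs in~\eqref{eq_tips} give the claim.

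(b) Near both hubs, the rising wall has $0<\xi<4\eps^5$ and the falling wall has $b-4\eps^5<\xi<b$. At $\xi=0$ we have $R_i^+-F_{i+1}^+=\eps^4$, so the upper crossing of an inner joint has $\xi>0$ of order $\eps^4$. We walk from the lower crossing along $R_i^-$ to the rising wall, up the wall to $R_i^+$, and along $R_i^+$ to the upper crossing.

For the closing joint, note that $a_r'-a_1=\eps^3\Gamma+O(\eps^4)$. Taking the bend into account, we get at $\xi=b$
\[
R_r^+-F_1^+\ \ge\ \eps^3(\Gamma+\kappa)-O(\eps^4)\ \ge\ \mu\eps^3/2 ,
\]
and the left-hand side is $O(\eps^3)$. Since $R_r^+$ is the steeper of the two, the upper crossing lies to the left of $\xi=b$, at a distance of order $\eps^3$. We walk from it along $F_1^+$ to the falling wall, down the wall to $F_1^-$, and along $F_1^-$ to the lower crossing. As $|b|$ has order $\eps^2$, none of these crossings lies on a wall.
\end{proof}

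\begin{lemma}\label{lem_simple}
The arrangements $P(T)$, $T\in[-1,1]^N$, are simple and pairwise isomorphic.
\end{lemma}
\begin{proof}
The crossings depend continuously on $T$, and $\prec$ is constant. So it suffices to show that every $P(T)$ is simple. Suppose that three members pass through a point $p=(x,y)$.

\emph{Case 1: Two of them are walls.} The walls meet the $x$-axis at mutual distances $\Omega(\eps^2)$ and have slopes of absolute value $\Omega(\eps^{-5})$. Hence $|y|=\Omega(\eps^{-3})$ and $|x|=O(1+\eps^5|y|)$. Points on the other members satisfy $|y|=O((1+|x|)/\eps)$. So the third member is a wall too, contrary to the choice of the walls. From now on, at most one of the three is a wall.

\emph{Case 2: All three are steep.} In the coordinates $(x,z)$ with $z=100\eps y$, their equations differ by $O(\eps)$ from those of three lines in (G3). So all three belong to one variable. Then two of them form a cross and $p$ is its center, which contradicts~\eqref{eq_heights}.

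\emph{Case 3: All three belong to one needle.} Two of them follow the same guide, so $p$ is a tip. There, the third one is at vertical distance $1+O(\eps^2)$.

In the remaining situations, $p$ lies on a flat member and on a member outside its needle. So $p$ is in a bounded region. Two flat members through $p$ either follow the same guide, and then $p$ is a tip, or they follow guides that cross within distance $O(\eps^2)$ of $p$. A steep member through $p$ forces $x=v+O(\eps)$ or $x=x_C+O(\eps)$, where $v$ or $C$ is the variable or clause it belongs to. If all three members are flat, then by (G2) the point $p$ is a tip or close to a hub. So two cases are left.

\emph{Case 4: $x=v+O(\eps)$.} By (G2), no two guides cross here. If two of the members are flat, then $p$ is a tip and the third member belongs to a cross. This contradicts Lemma~\ref{lem_precede}(a). Otherwise $p$ is a crossing of two lines of $v$. By~\eqref{eq_heights}, the number $y-K^v$ is then $0$ or $1$, or within $1/10$ of $2/3$ or $2$. But on a flat member, (G1) shows that $y-K^v$ is within $O(\eps)$ of some $o_{C,v}$ or $1+o_{C,v}$, or has absolute value more than $9$.

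\emph{Case 5: $x=x_C+O(\eps)$.} At least two of the members are flat, and $p$ is not a tip. By (G2), it is within distance $O(\eps^2)$ of a hub of $C$. Magnify the plane by the factor $\eps^{-2}$ around this hub. Up to errors $O(\eps)$ in the coefficients, the members near the hub become
\[
Y=\sigma_iX+sh\quad(1\le i\le r,\ h\in\{h_{i-1},h_i\}),\qquad X=0,\qquad X=-\frac{s}{\sigma_r-\sigma_1}.
\]
By Lemma~\ref{lem_precede}(b), it suffices to show that each concurrent triple of these lines consists of a wall and the two lines of a joint.

Three non-vertical lines with slopes $\sigma_i<\sigma_j<\sigma_k$ have parameters $h\le h'\le h''$. They are concurrent only if
\[
(h'-h)(\sigma_k-\sigma_j)=(h''-h')(\sigma_j-\sigma_i).
\]
If $h'>h$, then by~\eqref{eq_slopes} the left side is at least $99\sigma_j$, while the right side is less than $\sigma_j$. If $h'=h$, then $h'=h_{j-1}<h_j\le h''$, so exactly one side is zero.

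Two lines with slopes $\sigma_i<\sigma_j$ and parameters $h\le h'$ cross at
\[
X=-\frac{s(h'-h)}{\sigma_j-\sigma_i}.
\]
This is on the first wall only if $h=h'$, i.e., only for an inner joint. It is on the second wall only if $h'-h=(\sigma_j-\sigma_i)/(\sigma_r-\sigma_1)$. For $j<r$ this quotient lies strictly between $0$ and $\mu$, which is impossible. For $j=r$ it exceeds $1-\mu$. This forces $h=0$ and $h'=1$, so we have the closing joint.
\end{proof}

We write $A(\Phi)$ for the common isomorphism class. It can be computed in polynomial time from $P(0)$, which consists of polygonal curves with rational data of polynomial length.

Consider a subarrangement of $A(\Phi)$. A variable is \emph{intact} if its four pseudo-lines are present. A clause is \emph{intact} if all its pseudo-lines are present and all its variables are intact. Given a realization and an intact variable $v$, let $\theta_v$ be the $x$-coordinate of the upper center minus that of the lower center.

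\begin{lemma}\label{lem_sound}
In every approaching realization of a subarrangement of $A(\Phi)$, each intact clause $C$ contains a variable $v$ with $s_C\theta_v>0$.
\end{lemma}
\begin{proof}
The walks in the proof of Lemma~\ref{lem_precede} use only pseudo-lines of $C$ and of its variables, so Observation~\ref{obs_precede} applies to them. We have $R_i^+\prec F_{i+1}^+$ for $i<r$ and $F_1^+\prec R_r^+$. By Lemma~\ref{lem_precede}(b), all joints are therefore narrowing.

Suppose that $s_C\theta_{v_i}\le0$. If $s_C=+1$, then by Lemma~\ref{lem_precede}(a) the upper tip of the $i$th needle is to the left of the lower tip, and $R_i^+\prec F_i^+$. If $s_C=-1$, then the lower tip is to the left of the upper tip, and $F_i^+\prec R_i^+$. In both cases the corner $(F_i,R_i)$ is narrowing. By Lemma~\ref{lem_cycle}, this cannot happen for all $i$.
\end{proof}

\section{Realizability and approximation}\label{sec_hardness}

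\begin{theorem}\label{thm_equiv}
For a monotone formula $\Phi$ the following are equivalent: $\Phi$ is satisfiable; $A(\Phi)$ is stretchable; $A(\Phi)$ has an approaching realization.
\end{theorem}
\begin{proof}
If $T$ satisfies $\Phi$, then by~\eqref{eq_gamma} no strip is bent, and $P(T)$ is an arrangement of lines. Arrangements of lines are approaching. Given an approaching realization, the vector with $T_v=\operatorname{sign}\theta_v$ satisfies $\Phi$ by Lemma~\ref{lem_sound}.
\end{proof}

The arrangement $A(\Phi)$ has linear size, and each clause depends on only a few of its pseudo-lines. Hence the reduction preserves gaps. We use the following form of the PCP theorem~\cite[Proposition~2.1.2]{feige}. Consider 3-CNF formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses. There is a $\delta>0$ such that it is NP-hard to distinguish satisfiable formulas of this kind from those in which every assignment violates at least a $\delta$-fraction of the clauses.

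Let $|A|$ be the number of pseudo-lines of $A$, and let $\alpha(A)$ be the largest size of a subarrangement that has an approaching realization.

\begin{lemma}\label{lem_smallgap}
It is NP-hard to distinguish simple arrangements $A$ that are stretchable from those with $\alpha(A)\le(1-\delta/750)\,|A|$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a formula as above, with $m$ clauses and $3m/5$ variables. Define a monotone formula $\Phi$ whose variables are the literals of $\Psi$. Each clause of $\Psi$ becomes a clause of sign $+1$, and each pair $\{z,\neg z\}$ becomes a clause of sign $-1$. Then $|A(\Phi)|=4\cdot\frac{6m}5+14m+10\cdot\frac{3m}5\le25m$. If $\Psi$ is satisfiable, then so is $\Phi$, and $A(\Phi)$ is stretchable.

Suppose that deleting $q$ pseudo-lines leaves an arrangement with an approaching realization. A variable of $\Phi$ lies in at most six clauses, so all but at most $6q$ clauses of $\Phi$ are intact. Make a variable $z$ of $\Psi$ true if and only if the literal $z$ is intact and $\theta_z>0$. By Lemma~\ref{lem_sound}, a clause of $\Psi$ is satisfied whenever its copy in $\Phi$ and the three clauses $\{z,\neg z\}$ of its variables are intact. So at most $30q$ clauses of $\Psi$ are violated. If every assignment violates at least $\delta m$ clauses, then $q\ge\delta m/30\ge\delta|A(\Phi)|/750$.
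\end{proof}

To widen the gap, let $A$ and $B$ be simple arrangements, and choose on each pseudo-line of $A$ a point that is not a crossing. Replace each pseudo-line by a thin \emph{bundle} of $|B|$ pseudo-lines. In a small disc around the chosen point they cross like a copy of $B$, and elsewhere they run side by side. We call the result $A[B]$. Its isomorphism class is determined by those of $A$ and $B$ and by the edges that contain the chosen points, and it can be computed in polynomial time.

\begin{lemma}\label{lem_product}
We have $\alpha(A[B])\le\alpha(A)\,\alpha(B)$. If $A$ and $B$ are stretchable, then so is $A[B]$.
\end{lemma}
\begin{proof}
Take a subarrangement with an approaching realization. It contains at most $\alpha(B)$ members of each bundle. Picking one member from each bundle that it meets gives a copy of a subarrangement of $A$, so it meets at most $\alpha(A)$ bundles.

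If $A$ and $B$ are realized by lines $f_i$ and $g_j$, and the chosen point on $f_i$ has abscissa $x_i$, then for small $\rho>0$ the lines $f_i(x)+\rho^2g_j((x-x_i)/\rho)$ realize $A[B]$.
\end{proof}

One more product removes the dependence on the coordinate system. Closing each pseudo-line through its own point at infinity gives an arrangement in the projective plane, to which the line at infinity is not added. Two arrangements are \emph{projectively equivalent} if a homeomorphism of the projective plane maps one closure to the other.

\begin{lemma}\label{lem_projective}
Let $Q$ consist of $k$ tangents of a parabola, with the points of tangency as the chosen points. If a subarrangement $S$ of $Q[B]$ is projectively equivalent to an approaching arrangement, then $|S|\le4|B|+k\,\alpha(B)$.
\end{lemma}
\begin{proof}
Pull back the line at infinity of the approaching arrangement and its point in the vertical direction. We obtain a closed curve $L$ that crosses every member of $S$ once and avoids their crossings, and a point $z\in L$ that lies on no member of $S$. Each bundle lies in a thin M\"obius band around its tangent, and no point lies in three of these bands. Call a bundle \emph{exceptional} if $z$ lies in its band, or if $L$ crosses one of its members in $S$ inside its disc.

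At most two bundles are exceptional for the first reason. Suppose that three are exceptional for the second reason, and take the three crossed members. They bound a projective triangle, close to the one in which the parabola is inscribed, whose three sides pass through the three discs. Then $L$ crosses the boundary of this triangle exactly three times. This is impossible, since a closed curve leaves a disc as often as it enters it. So at most four bundles are exceptional.

Let $S'$ be the part of $S$ in another bundle. We claim that $|S'|\le\alpha(B)$, and may assume $|S'|\ge3$. The curve $L$ crosses the same edges of $S'$ as the original line at infinity, so removing either curve leaves the same Euclidean cell complex. The point $z$ lies in the face that contains the complement of the band, and this face is the union of the original north-face and south-face of $S'$. Hence the image of $S'$ in the approaching arrangement is isomorphic to $S'$, up to reflections in the coordinate axes. These reflections keep differences monotone and surjective. So $S'$ has an approaching realization, which proves the claim.
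\end{proof}

\begin{theorem}\label{thm_gap}
For every fixed $\eta>0$ it is NP-hard to distinguish between the following two cases for a simple arrangement of $n$ pseudo-lines.
\begin{enumerate}
\item[(i)] The arrangement is stretchable.
\item[(ii)] No subarrangement with at least $\eta n$ pseudo-lines is projectively equivalent to an approaching arrangement.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $A$ be an instance from Lemma~\ref{lem_smallgap}. Put $A_1=A$ and $A_{j+1}=A[A_j]$. Fix $j$ with $(1-\delta/750)^j<\eta/2$, let $k=\lceil8/\eta\rceil$, and output $Q[A_j]$. It has $n=k|A|^j$ pseudo-lines, which is polynomial in $|A|$. If $A$ is stretchable, then so is $Q[A_j]$ by Lemma~\ref{lem_product}. In the other case $\alpha(A_j)<\eta|A_j|/2$, and the bound of Lemma~\ref{lem_projective} is less than $4n/k+\eta n/2\le\eta n$.
\end{proof}

\begin{cor}\label{cor_np}
It is NP-complete to decide whether a simple arrangement has an approaching realization. Every class of simple arrangements that contains the stretchable ones, and whose members are projectively equivalent to approaching arrangements, is NP-hard to recognize.
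\end{cor}
\begin{proof}
Any such class separates the two cases of Theorem~\ref{thm_gap}. Membership in NP is due to~\cite{fps}: guess the left-to-right order of all crossings and solve a linear program.
\end{proof}

Theorem~\ref{thm_gap} also has an immediate consequence for straight lines.

\begin{cor}\label{cor_approx}
It is NP-hard to approximate the size of a largest stretchable subarrangement of a simple arrangement within any constant factor. This holds in the Euclidean and in the projective plane, and it also holds for subarrangements with an approaching realization.
\end{cor}

\section{North-faces and realization spaces}\label{sec_structure}

An arrangement of lines remains one when the plane is rotated, so stretchability does not depend on which unbounded face is the north-face. For approaching realizations the choice matters.

\begin{theorem}\label{thm_north}
For every monotone formula $\Phi$, the linear map $(x,y)\mapsto(x+y,y)$ takes $P(0)$ to an approaching arrangement. In particular, there is a simple arrangement of $72$ pseudo-lines that has an approaching realization for one choice of the north-face and none for another.
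\end{theorem}
\begin{proof}
No member of $P(0)$ has slope $-1$, and the map turns slope $\sigma$ into $\sigma/(1+\sigma)$. In the new coordinates $(x',y')$, the bend~\eqref{eq_bend} adds the same function $\eps^3\kappa\varphi(x'-x_C-1)$ to both members of a strip. So the difference of these two members is still linear and non-constant. The same is true for any two steep members. For every other pair, the slopes before bending differ by $\Omega(\eps^2)$, while bending changes slopes by $O(\eps^3)$. Hence all differences are strictly monotone and surjective.

For odd $N\ge3$, let $\Phi_N$ have the clauses $\{v,v+1\}$, with indices modulo $N$, each with both signs. A satisfying vector would be a proper $2$-coloring of an odd cycle. So $A(\Phi_N)$, which has $24N$ pseudo-lines, has no approaching realization. It does have one if we take the unbounded face of $P(0)$ in direction $(-1,1)$ as the north-face. Now let $N=3$.
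\end{proof}

Moving the north-face one step at a time, we see that even passing to an adjacent unbounded face can destroy realizability. Together with Theorem~\ref{thm_equiv}, the theorem also shows that stretchability remains NP-hard for arrangements that are given by an approaching drawing.

The formulas $\Phi_N$ also rule out a characterization by finitely many forbidden subarrangements.

\begin{cor}
For every $k$ there is a simple arrangement without an approaching realization in which any $k$ pseudo-lines form a stretchable subarrangement.
\end{cor}
\begin{proof}
Take $A(\Phi_N)$ with odd $N>\max(k,2)$. Any $k$ pseudo-lines avoid both clauses of some pair $\{v,v+1\}$. Some $T$ satisfies all other clauses, and in $P(T)$ the $k$ pseudo-lines are straight.
\end{proof}

Two approaching arrangements with the same left-to-right order of all crossings can be deformed into each other without changing this order~\cite[Lemma~4]{fps}. Nothing of the kind holds for isomorphism classes. Let $\mathcal{R}(A)$ be the space of approaching realizations of $A$, with the topology of locally uniform convergence of the functions.

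\begin{theorem}\label{thm_space}
For every finite simplicial complex $\Delta$ there are a simple arrangement $A$ and continuous maps $\iota\colon|\Delta|\to\mathcal{R}(A)$ and $\pi\colon\mathcal{R}(A)\to|\Delta|$ such that $\pi\circ\iota$ is homotopic to the identity. In particular, each homology group of $\Delta$ is a direct summand of the corresponding group of $\mathcal{R}(A)$, and $\mathcal{R}(A)$ can have arbitrarily many components.
\end{theorem}
\begin{proof}
We may assume that $\Delta$ has vertices $1,\dots,N$ with $N\ge2$. Regard $|\Delta|$ as the set of non-negative vectors with sum $1$ whose support is a face. Let $\Phi$ have the clause $\{1,\dots,N\}$ with sign $+1$ and each non-face of $\Delta$ as a clause with sign $-1$. Put $A=A(\Phi)$.

The functions $\theta_v$ are continuous on $\mathcal{R}(A)$. By Lemma~\ref{lem_sound}, the set $\{v:\theta_v>0\}$ is non-empty and contains no non-face, so it is a face. Normalizing the vector $(\max(0,\theta_v))_v$ to sum $1$ thus defines a continuous map $\pi$.

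For $z\in|\Delta|$ put $T_v=\min(1,2Nz_v-1)$. Some $z_v$ is at least $1/N$, and then $T_v=1$. Every non-face contains a $v$ with $z_v=0$, and then $T_v=-1$. So $T$ satisfies $\Phi$, and $\iota(z)=P(T)$ is an arrangement of lines that depends continuously on $z$. In this arrangement $\theta_v=10\eps T_v$. Hence the support of $\pi(\iota(z))$ is contained in that of $z$, and the segment between the two points lies in $|\Delta|$. This gives the homotopy.
\end{proof}

\section{Conclusion}

Approaching arrangements replace the algebra of stretchability by linear inequalities. We have seen that the remaining choice, the order of unrelated crossings, is enough to make recognition NP-complete. The hardness persists for every intermediate class, and even if all but a small constant fraction of the pseudo-lines may be discarded.

We do not know whether $\eta n$ in Theorem~\ref{thm_gap} can be lowered to $n^{1-c}$ for some $c>0$; our products grow too quickly for this. It would also be interesting to determine the minimum of $\alpha(A)$ over all simple arrangements of $n$ pseudo-lines, and to decide whether the retraction in Theorem~\ref{thm_space} can be improved to a homotopy equivalence.

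\end{document}
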